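\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\hO}{\hat{\mathcal{O}}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}^1}
\newcommand{\Kb}{\overline{K}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\val}{val}

\title{Wild covers with large conductor: a direct construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
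A theorem of Pries says that the conductor of a Galois cover of curves can be raised at a wild
branch point while the base curve, the Galois group, the branch locus and the inertia groups stay
the same. We give a short proof of the full statement. The deformed cover is written down as a
ring of power series whose coefficients are functions on the original cover. The Riemann--Roch
theorem takes the place of the formal patching theorem, and the new ramification filtration is
read off from one Artin--Schreier equation.

Mathematics Subject Classification: 14H30, 11S15
\end{abstract}

\section{Introduction.}

Let $k$ be an algebraically closed field of characteristic $p>0$ and let $\phi:Y\to X$ be a
$G$-Galois cover of smooth projective connected $k$-curves with branch locus $B$. In the tame
case, one knows the genus of $Y$ once one knows $X$, $B$, $G$ and the inertia groups. In the wild
case one also needs the higher ramification groups. For instance, the curves $y^p-y=T^s$ with
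$p\nmid s$ are $\ZZ/p$-covers of the $T$-line, all totally ramified at $\infty$ and \'etale
elsewhere, and their genus grows with $s$. Here $s$ is the \emph{conductor}, that is, the last
jump of the ramification filtration in the upper numbering.

Pries \cite[Theorem 3.2]{Pr} proved that the conductor of every wildly ramified cover can be
raised, with exact control of the filtration. She had earlier treated groups whose Sylow
$p$-subgroups have order $p$ \cite{Pr3}. The purpose of this paper is to give a simpler proof of
her theorem. The following is an abridged statement; the full one also provides a family over
$k[[t]]$ degenerating to $\phi$.

\medskip
\noindent{\bf Theorem \ref{Tmain}.}
{\it Let $\phi$ be wild above $b$, with inertia group $I=P\rtimes\mu_m$ and conductor $\sigma$.
Let $A\subset I^\sigma$ be a minimal normal subgroup of $I$. Let $s>m\sigma$ be prime to $p$ and
lie in a class modulo $m$ compatible with $A$. Then some $G$-Galois cover of $X$ has the same
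ramification as $\phi$, except that above $b$ its ramification groups of upper index
$c\in(\sigma,s/m]$ equal $A$.}

\medskip
The consequences drawn in \cite{Pr} follow as well. Recall that a finite group is
\emph{quasi-$p$} if its $p$-subgroups generate it.

\medskip
\noindent{\bf Corollary \ref{Cline}.}
{\it For a quasi-$p$ group $G\neq1$, every large enough integer prime to $p$ is the conductor of
a $G$-Galois cover of $\PP_k$ branched only at $\infty$.}

\medskip
\noindent{\bf Corollary \ref{Cgenus}.}
{\it If $B\neq\emptyset$ and $G$ is a finite quotient of $\pi_1(X-B)$ of order divisible by $p$,
then the genera of the $G$-Galois covers of $X$ \'etale outside $B$ include an infinite
arithmetic progression, whose increment depends only on $G$ and $p$.}

\medskip
The proof in \cite{Pr}, which is the only earlier one we know, has a local and a global part. The
local part sets up an action of $A$-covers on $P$-covers of germs, realizes it by fibre products,
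determines when it respects $\mu_m$, follows the lower jumps through the fibre product, and
treats connectedness separately. The global part invokes the thickening theorem of Harbater and
Stevenson \cite{HS}, which rests on Grothendieck's existence theorem.

We keep Pries's plan of deforming and then specializing. We also keep her deformation, which adds
a term $tx^{-s}$ to an Artin--Schreier equation; we write that equation in degree $q=|A|$, as in
\cite{Pr2}. The simplification comes from solving the deformed equation:
\[
y^q-y=r,\quad w=y-\sum_{i\ge0}(tx^{-s})^{q^i}
\qquad\Longrightarrow\qquad w^q-w=r+tx^{-s}.
\]
Thus the deformed germ is a ring $D$ of power series over the old germ, and it inherits its group
action. The deformed cover is the ring of those series $\sum f_it^i$, with the $f_i$ functions on
$Y$, all of whose conjugates lie in $D$. This ring is visibly a domain with a $G$-action, and
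Riemann--Roch shows that it has enough elements. No patching or algebraization theorem is used,
and no result of \cite{Pr}.

Two further ideas are borrowed. Obtaining a global object as an intersection, by $t$-adic
approximation, is the principle behind the patching of Haran--V\"olklein \cite{HV} and
Harbater--Hartmann \cite{HH}; the latter also use Riemann--Roch. Our Proposition \ref{Pglobal} is
a special case of patching, proved here without their matrix factorizations. Computing
ramification groups as images of those of the absolute Galois group is the usual way to find the
breaks of a tensor product \cite[Chapter 1]{Ka}. Here it gives the filtration and the
connectedness of the deformed germ at once.

Section \ref{Slocal} treats the germ. Section \ref{Sglobal} proves the theorem and its
corollaries. Section \ref{Sex} gives an example showing why a finite extension of $k[[t]]$ is
made during the proof.

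\section{Deforming a wildly ramified germ.}\label{Slocal}

Throughout, $R=k[[t]]$, $K=k((t))$, and $\Kb$ is an algebraic closure of $K$. A group acting on a
ring acts on power series in $t$ over that ring through their coefficients.

\subsection{Ramification groups.}

Let $F=k((u))$ and let $L/F$ be a wildly ramified Galois extension with group
$I=P\rtimes\mu_m$, where $P$ is a $p$-group and $p\nmid m$. Then $L^P=k((x))$ with $x^m=u$, and
$\theta(g)=g(x)/x$ is a faithful character of $I/P$. We write $I_i$ and $I^c$ for the
ramification groups in the lower and upper numbering. The conductor $\sigma>0$ is the largest $c$
with $I^c\ne1$.

We use two facts from \cite[IV, Propositions 4 and 14]{Se}, valid over any algebraically closed
residue field. First, the exponent of the different is
\begin{equation}\label{Ediff}
\sum_{i\ge0}(|I_i|-1)=|I|\int_{-1}^\infty\Bigl(1-\frac1{|I^c|}\Bigr)\,dc .
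\end{equation}
Second, the absolute Galois group $\Gamma$ has a decreasing filtration $\Gamma^c$ whose image in
each finite quotient is the upper filtration of that quotient.

\subsection{The subgroup $A$ and the integer $s$.}

Fix a minimal normal subgroup $A\neq1$ of $I$ contained in $I^\sigma$, and let $q=|A|$. Being
normal in $P$, it contains an element of order $p$ central in $P$. By minimality, $A$ is
elementary abelian, central in $P$ and irreducible under $\mu_m$. Conversely, a normal subgroup
with these properties is minimal. So these are exactly the subgroups considered in \cite{Pr}.

\begin{definition}
An integer $s$ is \emph{compatible} with $A$ if there is a nonzero homomorphism
$\lambda:A\to(k,+)$ with $\lambda(g\tau g^{-1})=\theta(g)^s\lambda(\tau)$ for all $g\in I$ and
$\tau\in A$.
\end{definition}

This depends only on $s$ modulo $m$. Compatible integers exist, because the cyclic group $I/P$
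has an eigenvector in $\Hom(A,k)$.

\begin{remark}\label{Rcong}
The hypothesis in \cite{Pr} is $s\equiv s_\iota\bmod m$. Here $s_\iota$ is the class of the
conductor $s_0$ of an $A$-Galois extension of $k((x))$ which is Galois over $F$ with group
$A\rtimes\mu_m$. Every such $s$ is compatible. Indeed, $A$ is the last ramification group of that
extension, by irreducibility. Let $\pi$ be a uniformizer of the extension and let $\theta_0(g)$
be the residue of $g(\pi)/\pi$. By \cite[IV, Propositions 7 and 9]{Se}, the residue of
$(\tau(\pi)-\pi)/\pi^{s_0+1}$ is an injective additive function of $\tau\in A$, and conjugation
by $g$ multiplies it by $\theta_0(g)^{s_0}$. Since $\theta=\theta_0^q$, its $q$th power serves
as $\lambda$.
\end{remark}

For the rest of this section, $s$ is compatible with $A$, $p\nmid s$ and $s>m\sigma$. By
minimality of $A$, the map $\lambda$ is injective. Scale it so that $1\in\lambda(A)$. Then
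$\lambda(A)$ contains the finite field generated by the values of $\chi=\theta^s$, and equals it
by minimality again. So $\chi$ takes values in $\FF_q^*$ and we may write
\[
A=\{\tau_a\mid a\in\FF_q\},\qquad g\tau_ag^{-1}=\tau_{\chi(g)a}.
\]

\subsection{The deformed germ.}

Let $M=L^A$, with valuation ring $\CO_M$. By the additive form of Hilbert's Theorem 90, there is
$y\in L$ with $\tau_a(y)=y+a$ for all $a\in\FF_q$. Then $L=M(y)$ and $r=y^q-y$ lies in $M$. Put
\[
S=k[[u,t]][1/u],\qquad S_M=\CO_M[[t]][1/u]=M\otimes_FS .
\]
These are the rings of series in $F[[t]]$ and $M[[t]]$ whose coefficients have poles of bounded
order. Inside $L[[t]]$ define
\[
w=y-\sum_{i\ge0}(tx^{-s})^{q^i},\qquad
\Lambda=\sum_{i=0}^{q-1}\CO_M[[t]]\,w^i,\qquad D=\Lambda[1/u].
\]

\begin{lemma}\label{Lring}
\begin{enumerate}
\item[(i)] $\Lambda$ is a finite free $k[[u,t]]$-module and $\Lambda\cap tL[[t]]=t\Lambda$. Its
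reduction $\Lambda/t\Lambda$ is a $k[[u]]$-lattice in $L$.
\item[(ii)] $D$ is a subring of $L[[t]]$ isomorphic to $S_M[W]/(W^q-W-r-tx^{-s})$. It is free and
\'etale of degree $|I|$ over $S$.
\item[(iii)] $D$ is stable under $I$, which acts faithfully, and $D^I=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w\equiv y\bmod t$, the elements $1,w,\dots,w^{q-1}$ form a basis of $L[[t]]$ over
$M[[t]]$. This gives (i). It also gives (ii), since $w^q-w=r+tx^{-s}$ and this equation has
derivative $-1$.

For $g\in I$ we have $\tau_ag(y)=g(y)+\chi(g)^{-1}a$, so $g(y)-\chi(g)^{-1}y$ lies in $M$. Also
$g$ multiplies each $(tx^{-s})^{q^i}$ by $\chi(g)^{-1}$, because $\chi(g)\in\FF_q$. Hence
$g(w)\in\chi(g)^{-1}w+M$, and $D$ is stable. The action is faithful since $M\subset D$ and
$\tau_a(w)=w+a$. Finally $D^A=D\cap M[[t]]=S_M$, so $D^I=S$.
\end{proof}

\subsection{The new ramification filtration.}

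Define a filtration of $I$ by
\[
J^c=I^c\ \ (0\le c\le\sigma),\qquad J^c=A\ \ (\sigma<c\le s/m),\qquad J^c=1\ \ (c>s/m).
\]
Expanding in powers of $u$ embeds $S$ in $\Kb((u))$.

\begin{proposition}\label{Plocal}
The algebra $D\otimes_S\Kb((u))$ is a field. It is Galois over $\Kb((u))$ with group $I$ and
upper filtration $J^c$.
\end{proposition}

\begin{proof}
Let $\Omega$ be a separable closure of $\Kb((u))$, with Galois group $\Gamma$, and embed $L$ in
$\Omega$ over $F$. Restriction gives $\rho:\Gamma\to I$. Extending constants from $k$ to $\Kb$
keeps a uniformizer of $L$ a uniformizer, so $\rho(\Gamma^c)=I^c$.

Choose $z\in\Omega$ with $z^q-z=tx^{-s}$ and let $E=\Kb((x))(z)$. The conjugates of $z$ have the
form $\chi(g)^{-1}z+a$, so $E$ is Galois over $\Kb((u))$. Since $p\nmid s$, it has degree $q$
over $\Kb((x))$, with $\val_E(x)=q$ and $\val_E(z)=-s$. Choose $i,j$ with $qi-sj=1$; then
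$p\nmid j$ and $x^iz^j$ is a uniformizer. For $a\in\FF_q^*$, the translation $z\mapsto z+a$
multiplies it by $(1+a/z)^j$, and $\val_E((1+a/z)^j-1)=s$. So the only positive jump of
$E/\Kb((u))$ is $s$ in the lower numbering and $s/m$ in the upper numbering. That is, $\Gamma^c$
acts on $z$ by all translations if $0<c\le s/m$, and trivially if $c>s/m$.

By Lemma \ref{Lring}(ii), there is an $S_M$-algebra map $\epsilon:D\to\Omega$ with
$\epsilon(w)=y+z$. It is injective, since $D$ is a domain finite over $S\subset\Omega$. So the
$|I|$ maps $\epsilon\circ g$ are distinct and are all the $S$-algebra maps $D\to\Omega$. Hence
$\gamma\circ\epsilon=\epsilon\circ\rho'(\gamma)$ defines a homomorphism $\rho':\Gamma\to I$.
Evaluating on $M$ and on $w$ gives
\[
\rho'\equiv\rho\bmod A,\qquad\qquad
\rho'(\gamma)=\tau_{\gamma(z)-z}\quad\text{for }\gamma\in\ker\rho .
\]
If $c>\sigma$, then $\Gamma^c\subset\ker\rho$, and the second formula gives
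$\rho'(\Gamma^c)=J^c$. If $c\le\sigma$, then $\rho'(\Gamma^c)\supset\rho'(\Gamma^{s/m})=A$ and
$I^c\supset A$, so the first formula gives $\rho'(\Gamma^c)=I^c$. In particular $\rho'$ is
surjective, which says that $D\otimes_S\Kb((u))$ is a field with Galois group $I$.
\end{proof}

\section{Raising the conductor of a cover.}\label{Sglobal}

Let $\phi:Y\to X$ be a $G$-Galois cover of smooth projective connected $k$-curves, wildly
ramified at a point $\eta$ above $b$. We apply Section \ref{Slocal} to the extension $L/F$ of
completed function fields at $\eta$ and $b$. Let $U=X-\{b\}$ and $V=\phi^{-1}(U)$, and write
$X_R=X\times_kR$ and $U_R=U\times_kR$. Expansion at $\eta$ embeds $\CO(V)[[t]]$ in $L[[t]]$.
Define
\[
C=\{f\in\CO(V)[[t]]\ \mid\ g(f)\in D\text{ for all }g\in G\}.
\]
This is a $G$-stable $R$-subalgebra of the domain $\CO(V)[[t]]$.

\begin{proposition}\label{Pglobal}
We have $C^G=\CO(U)\otimes_kR$ and $C/tC=\CO(V)$. The ring $C$ is finite over $C^G$, and the
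natural $G$-equivariant maps
\begin{equation}\label{Egerms}
C\otimes_{C^G}S\to\Ind_I^GD,\qquad
C\otimes_{C^G}\hO_{X,\xi}[[t]]\to\prod_{\phi(\nu)=\xi}\hO_{Y,\nu}[[t]]\quad(\xi\in U(k))
\end{equation}
are isomorphisms.
\end{proposition}

\begin{proof}
By Lemma \ref{Lring}(iii), $C^G=\CO(U)[[t]]\cap S$. A series lies in this intersection exactly
when its coefficients all lie in one of the spaces $H^0(X,\CO(Nb))$. These spaces have finite
dimension, so $C^G=\CO(U)\otimes_kR$.

Write $G=Ig_1\sqcup\dots\sqcup Ig_n$, so that $\Ind_I^GD=D^n$. Let
$\Phi(f)=(g_1f,\dots,g_nf)\in L[[t]]^n$. This lists the expansions of $f$ at the $n$ points above
$b$, and $C=\Phi^{-1}(D^n)$. Let $\Lambda_N=(u^{-N}\Lambda)^{\oplus n}$ and let
$\overline\Lambda_N\subset L^n$ be its reduction modulo $t$. By Riemann--Roch,
$H^1(Y,\CO(\Delta))=0$ when $\Delta$ is a large multiple of $\phi^{-1}(b)$. In other words, a
function on $V$ can be prescribed above $b$ up to poles bounded by $\Delta$. Since
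$\overline\Lambda_0$ is a lattice, for all large $N$ we get
\begin{equation}\label{ERR}
L^n=\Phi(\CO(V))+u\overline\Lambda_N .
\end{equation}

\emph{Claim.} For such $N$, every $f_0\in\CO(V)$ with $\Phi(f_0)\in\overline\Lambda_N$ is the
constant term of some $f\in C$ with $\Phi(f)\in\Lambda_N$.

To see this, lift $\Phi(f_0)$ to $h_0\in\Lambda_N$. Suppose $f_i\in\CO(V)$ and $h_i\in\Lambda_N$
have been chosen for $i<l$ so that $\sum_{i<l}t^i(h_i-\Phi(f_i))=t^le$ with $e\in L[[t]]^n$. By
\eqref{ERR}, there are $f_l$ and $h_l$ with $\Phi(f_l)-h_l\equiv e\bmod t$, and the induction
continues. Then $f=\sum t^if_i$ satisfies $\Phi(f)=\sum t^ih_i$, which lies in $\Lambda_N$ because
$\Lambda_N$ is $t$-adically complete. This proves the claim.

The claim applies to any given $f_0$ once $N$ is large, so $C\to\CO(V)$ is surjective. Its kernel
is $tC$ by Lemma \ref{Lring}(i). In particular $G$ acts faithfully on $C$, so $\Frac C$ is
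$G$-Galois over $\Frac C^G$. Since $C$ is integral over the normal noetherian domain $C^G$, it is
a finite torsion-free $C^G$-module of rank $|G|$.

The domains $S$ and $\hO_{X,\xi}[[t]]$ are flat over $C^G$. So each map in \eqref{Egerms} goes
from a torsion-free module of rank $|G|$ to a free module of rank $|G|$, and it suffices to prove
surjectivity. The second map is surjective modulo $t$, hence surjective by Nakayama's lemma. For
the first, \eqref{ERR} and the claim show that $\Phi(C)\cap\Lambda_N$ maps onto
$\overline\Lambda_N/u\overline\Lambda_N=\Lambda_N/(u,t)\Lambda_N$. By Nakayama's lemma it
generates $\Lambda_N$ over $k[[u,t]]$, and therefore it generates $D^n$ over $S$.
\end{proof}

By Remark \ref{Rcong}, the next theorem contains \cite[Theorem 3.2]{Pr}.

\begin{theorem}[Pries]\label{Tmain}
Let $B$ be the branch locus of a $G$-Galois cover $\phi:Y\to X$ of smooth projective connected
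$k$-curves. Assume that a point above $b\in B$ is wildly ramified, with inertia group
$I=P\rtimes\mu_m$ and conductor $\sigma$. Let $A\subset I^\sigma$ be a minimal normal subgroup of
$I$, and let $s>m\sigma$ be prime to $p$ and compatible with $A$. Then there are a $G$-Galois
cover $\phi_R:Y_R\to X_R$, with generic fibre $\phi_K:Y_K\to X_K$, and a $G$-Galois cover
$\phi':Y'\to X$ with the following properties.
\begin{enumerate}
\item $Y_R$ is normal and irreducible. Both $Y_K$ and $Y'$ are smooth and geometrically
connected.
\item Over $X-\{b\}$, the special fibre of $\phi_R$ is isomorphic to $\phi$.
\item The branch loci of $\phi_R$ and $\phi'$ are $B\times_kR$ and $B$.
\item Over the complete local ring at any $\xi\in B-\{b\}$, the cover $\phi_R$ is isomorphic to
$\phi\times_kR$, and $\phi'$ is isomorphic to $\phi$.
\item At a point above $b$, both $\phi_K$ and $\phi'$ have inertia group $I$ and upper filtration
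$J^c$. In particular their conductor there is $s/m$.
\item Both $Y_K$ and $Y'$ have genus $g_Y+|G|(s/m-\sigma)(1-1/|A|)/2$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{The family.} Let $\mathcal V=\Spec C$, a $G$-Galois cover of $U_R$ with special fibre $V$.
Every point of $X_R$ specializes to some $\xi\in X(k)$, so it lies in the image of
$\Spec\hO_{X,\xi}[[t]]$. Hence the flat base changes in \eqref{Egerms} together cover $U_R$.
Since $D$ is \'etale over $S$, it follows that $\mathcal V\to U_R$ is \'etale outside
$B\times_kR$. Over the complete local ring at $\xi\in B-\{b\}$ it is the constant family. Thus
$\mathcal V$ is smooth over $R$. Any finite extension of $K$ has the form $K'=k((t'))$, and
$C\otimes_RK'$ embeds in the domain $\CO(V)((t'))$. So $\mathcal V_{\Kb}$ is connected.

Let $\overline\phi:\overline Y\to X_{\Kb}$ be its smooth completion. Base change of
\eqref{Egerms} gives the germs of $\overline\phi$. At $\xi\in B-\{b\}$ they come from those of
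$\phi$ by extension of constants. Above $b$, Proposition \ref{Plocal} gives inertia group $I$ and
filtration $J^c$. By \eqref{Ediff}, the exponent of the different has grown by
$|I|(s/m-\sigma)(1-1/|A|)$ at each of the $|G|/|I|$ points above $b$. By the Riemann--Hurwitz
formula, $\overline Y$ has the genus stated in property 6.

The completion $\overline\phi$ and its points above $B$ are defined over a finite extension
$k((t'))$ of $K$. Base change $\mathcal V$ to $k[[t']]$, and from now on call this ring $R$. Let
$Y_R$ be the normalization of $X_R$ in the function field of $\mathcal V$. Smooth schemes over
$R$ or $K$ are normal, so $Y_R$ restricts to $\mathcal V$ over $U_R$, and $Y_K$ is the smooth
model of $\overline Y$. All the assertions about $\phi_R$ follow; for property 3, note that the
branch locus is closed and contains $B\times_kK$.

\emph{Specialization.} Let $d$ be the largest different exponent of $\overline\phi$ and fix
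$N>2d$. For each $\xi\in B$, choose a local parameter $u_\xi\in k(X)$, a point
$\nu\in\overline Y$ above $\xi$ with inertia group $G_\nu$, and a rational function $\pi_\nu$
which is a uniformizer at $\nu$. Above $b$, take the point described above, with $G_\nu=I$. For
$\xi\ne b$, take $\pi_\nu\equiv\pi\bmod\pi^N$, where $\pi$ is a uniformizer of the corresponding
germ of $Y$. Record the expansions modulo $\pi_\nu^N$ of $u_\xi$ and of $g(\pi_\nu)-\pi_\nu$ for
$g\in G_\nu$.

These finitely many data spread out over a finitely generated $k$-subalgebra
$\Theta\subset\Kb$ \cite[\S8, 9.7.7, 17.7.8]{EGA}. After localizing $\Theta$, we have a smooth
projective $\Theta$-curve with geometrically connected fibres and a $G$-action, finite over
$X_\Theta$ and a $G$-torsor outside $B$. Each $\nu$ extends to a section with local equation
$\pi_\nu$, fixed by $G_\nu$ and disjoint from its other translates. The recorded expansions hold
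over $\Theta$ and their nonzero coefficients are units.

Let $\phi'$ be the fibre at any $k$-point of $\Spec\Theta$. The groups $G_\nu$ and the numbers
$\val(g(\pi_\nu)-\pi_\nu)\le d$, for $g\neq1$, are the same for $\phi'$ as for $\overline\phi$. So
the ramification filtrations agree at every branch point, and $\phi'$ has properties 1, 3, 5
and 6.

For $\xi\ne b$, the recorded coefficients lie in $k$, so the germs of $\phi$ and $\phi'$ agree to
order $N$. Let $h$ be the minimal polynomial of $\pi$ over $k[[u_\xi]]$. On $Y'$ we have
$\val h(\pi_\nu)\ge N$ and $\val h'(\pi_\nu)\le d$. By Hensel's lemma, $h$ has a root congruent
to $\pi_\nu$ modulo $\pi_\nu^{d+1}$. Sending $\pi$ to this root is an isomorphism of germs. It is
equivariant because distinct roots of $h$ are distinct modulo $\pi_\nu^{d+1}$. This gives
property 4.
\end{proof}

For the corollaries we need a wildly ramified cover to start from. As in \cite{Pr}, it comes from
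Abhyankar's Conjecture, although we need no version with prescribed inertia. For a finite group
$H$, let $p(H)$ be the subgroup generated by its $p$-subgroups. Let $B\subset X$ be finite and
non-empty. We quote two results, neither of which was used above.
\begin{itemize}
\item[(a)] A finite group $H$ is a quotient of $\pi_1(X-B)$ if and only if $H/p(H)$ can be
generated by $2g_X+|B|-1$ elements (Raynaud \cite{Ra}, Harbater \cite{Ha}).
\item[(b)] The tame quotient of $\pi_1(X-B)$ is topologically finitely generated
\cite[XIII, Corollaire 2.12]{SGA}.
\end{itemize}

\begin{corollary}\label{Cline}
For a quasi-$p$ group $G\neq1$, every large enough integer prime to $p$ is the conductor of a
$G$-Galois cover of $\PP_k$ branched only at $\infty$.
\end{corollary}

\begin{proof}
By (a), there is a $G$-Galois cover branched only at $\infty$, say with inertia group
$P\rtimes\mu_m$. We remove $\mu_m$ in the standard way, pulling back along $T\mapsto T^m$. This
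map is totally ramified over $0$, where the cover is \'etale, so the normalized pullback is
connected. It is \'etale over the affine line and has inertia group $P$, and $P\ne1$ since
$\PP_k$ is simply connected. Now apply Theorem \ref{Tmain} with $m=1$, where every $s$ is
compatible.
\end{proof}

\begin{corollary}\label{Cgenus}
Let $X$ be a smooth projective connected $k$-curve, $B\subset X$ a non-empty finite set, and $G$
a finite quotient of $\pi_1(X-B)$ of order divisible by $p$. The genera of the $G$-Galois covers
of $X$ \'etale outside $B$ include an infinite arithmetic progression, whose increment depends
only on $G$ and $p$.
\end{corollary}

\begin{proof}
Let $H$ be the fibre product of $n$ copies of $G$ over $G/p(G)$. Then $p(H)=p(G)^n$ and
$H/p(H)=G/p(G)$, so $H$ is a quotient of $\pi_1(X-B)$ by (a). Its $n$ projections onto $G$ are
distinct because $p(G)\ne1$. As $n$ is arbitrary, there are infinitely many surjections
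$\pi_1(X-B)\to G$. By (b), only finitely many are tame. So some $G$-Galois cover \'etale outside
$B$ is wild above a point of $B$.

Choose $A$ and $s$ for this cover as in Theorem \ref{Tmain}, and let $q=|A|$. The theorem also
applies to $s+pm,\ s+2pm,\dots$, and the resulting genera form a progression with increment
$p|G|(1-1/q)/2$. This integer divides the least common multiple of its values over all powers
$q>1$ of $p$ dividing $|G|$, which depends only on $G$ and $p$.
\end{proof}

\begin{corollary}
For $X$, $B$ and $G$ as in Corollary \ref{Cgenus}, any Hurwitz space of $G$-Galois covers of $X$
\'etale outside $B$ has infinitely many components.
\end{corollary}

\begin{proof}
The genus is locally constant in a family of smooth projective curves, and it takes infinitely
many values.
\end{proof}

\section{Example: Inertia $(\ZZ/p)^2$.}\label{Sex}

The finite extension of $K$ in the proof of Theorem \ref{Tmain} cannot be omitted. Let $p\ge3$,
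let $T=1/u$ be the coordinate on $X=\PP_k$, and let $1<j<s$ be prime to $p$. Take the cover
\[
v^p-v=T,\qquad y^p-y=T^j .
\]
Here $G=I=(\ZZ/p)^2$, $\sigma=j$ and $M=F(v)$. The ring $C$ contains $v$ and
$w=y-\sum_{i\geq0}(tT^s)^{p^i}$, and its fraction field is $K(v,w)$ with $w^p-w=T^j+tT^s$. In the
coordinates $\pi=1/v$ and $W=\pi^sw$, this equation reads
\[
W^p-\pi^{(p-1)s}W=\pi^{p(s-j)}(1-\pi^{p-1})^j+t(1-\pi^{p-1})^s .
\]
Setting $\pi=0$ gives the field $K[W]/(W^p-t)$, so the curve is regular at that point. But both
partial derivatives vanish there. Hence the normalization of $X_K$ in $\Frac C$ is not smooth over
the original field $K$. The smooth curve $\overline Y$ has genus $p(p-1)(s-1)/2$, compared with
$p(p-1)(j-1)/2$ for $Y$.

\end{document}
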